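\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
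\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{\rightsquigarrow}

\numberwithin{equation}{section}

\title{On degenerations of vector bundles over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Looijenga, vector bundles over an elliptic curve correspond to twisted conjugacy classes in the holomorphic loop group of $\GL_n$. We determine the closure order on all of these classes, semistable or not. The closure of a bundle meets each Harder--Narasimhan stratum in an empty or irreducible set, which we describe explicitly. The order is given by inequalities between dimensions of $\Hom$ spaces together with explicit equations in the Picard group of the curve. As an application we find the image of parabolic induction from semistable Levi bundles of increasing slopes.
\end{abstract}

\maketitle

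\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Principal $G$-bundles over an elliptic curve serve as a finite dimensional model for conjugacy classes in the loop group of $G$. This goes back to an unpublished theorem of Looijenga (see \cite{BG}), and it led Ginzburg to suggest that character sheaves for loop groups should live on the stack $\Bun_G$. Ben-Zvi and Nadler \cite{BZN} built Springer theory on the semistable locus of degree $0$, and Fratila \cite{Fr} extended it to every degree. The semistable locus has since been studied in detail in \cite{LN,FGL}. Character sheaves on the loop group itself are the subject of the recent paper \cite{HHZ}.

For a reductive group, Springer theory rests on the list of conjugacy classes and on their closure order. For $\GL_n$ these are the Jordan normal form and the dominance order of Gerstenhaber and Hesselink (see \cite{He}). For the loop group of $\GL_n$ the list is Atiyah's classification \cite{At}. The aim of this note is to supply the closure order, that is, to decide when one vector bundle is a limit of bundles isomorphic to another.

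Several parts of the answer are known. Harder--Narasimhan polygons rise under specialization \cite{Sh}, and Friedman and Morgan \cite{FM1} showed that in genus one this describes the closures of the Harder--Narasimhan strata. Inside a stratum the question reduces to nilpotent matrices. The neighbourhoods of the least unstable bundles were studied in \cite{FM2,HS}. The middle terms of extensions of a stable bundle by a line bundle index the symplectic leaves of Feigin and Odesskii \cite{FO}; they are studied in \cite{CKS,Ch}, which are the works closest to ours. To our knowledge no criterion for two arbitrary bundles has been given.

There is a natural guess. If $M$ degenerates to $N$ then $\dim\Hom(T,M)\le\dim\Hom(T,N)$ for all $T$ \cite{Ri}, and for representations of tame quivers Bongartz \cite{Bo} proved the converse. Over an elliptic curve the converse is false, even when $M$ and $N$ have the same determinant. We find all the missing conditions.

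\bigskip

Our main result is the following (the definitions are in Section~\ref{S:prelim}).

\begin{thm*}[Theorem~\ref{T:main}]
Let $M$ be a vector bundle over an elliptic curve and let $\tau$ be a Harder--Narasimhan type of the same rank and degree. The closure of $M$ meets the stratum of type $\tau$ if and only if the polygon of $\tau$ lies on or above that of $M$ and the inequalities \eqref{E:adm} hold. In this case the intersection is irreducible, and there is an explicit decomposition
\[
M=M_0\oplus M_1\oplus\dots\oplus M_p,\qquad \tau=\tau_{M_0}+\tau_1+\dots+\tau_p
\]
with the following property. A bundle $N$ of type $\tau$ lies in the closure of $M$ if and only if
\begin{enumerate}
\item[(a)] $\dim\Hom(T,M)\le\dim\Hom(T,N)$ for every vector bundle $T$, and
\item[(b)] the stable factors of $N$ can be divided into those of $M_0$ and $p$ further groups, the $i$-th of which has type $\tau_i$ and total determinant $\det M_i$.
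\end{enumerate}
\end{thm*}

Condition (a) amounts to the inequality of polygons and finitely many inequalities between partitions (Lemma~\ref{L:hom}), so the criterion can be checked by hand.

For example, let $M=\cO^2\oplus L^2$ with $L$ a nontrivial line bundle of degree $0$, and let $N=A_1\oplus A_2\oplus B_1\oplus B_2$ be a sum of line bundles of degrees $1,1,-1,-1$. Then (a) always holds, but $N$ lies in the closure of $M$ only when, after renumbering, $A_1\otimes B_1\simeq A_2\otimes B_2\simeq L$. Further examples are in the table at the end of the paper.

\begin{rem}
The equations in (b) have two sources. Some appear where the two polygons touch, because there a step of the Harder--Narasimhan filtration of $M$ survives in the limit. The others, as in the example, appear although the polygons do not touch. They come from a single family of cases, which we call resonant.
\end{rem}

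The proof views \eqref{E:adm} as a second order differential inequality for a piecewise linear function. A comparison argument in the style of Sturm finds its minimal solutions. These are realized by exact sequences built from the twist functors of \cite{LM,ST}. The shape of the answer was suggested by Simpson's theorem on products of matrices \cite{Si} and by the splitting of a linear system into its fixed and moving parts; neither is used in the proof.

We settle the question for $\GL_n$ only. The argument uses autoequivalences of the derived category of the curve, and we do not know the closure order for the other groups considered in \cite{Fr}.

\bigskip

Section 2 recalls Atiyah's classification, defines the decomposition of $M$ and proves the main combinatorial statement (Proposition~\ref{P:minimal}). Section 3 contains the theorem and its proof. In Section 4 we apply it to parabolic reductions and to limits of the trivial bundle, and we give a table in rank $4$.

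\section{Preliminaries}\label{S:prelim}

\subsection{Notations and conventions}
Let $X$ be an elliptic curve over an algebraically closed field $k$ of characteristic $0$. A bundle is a vector bundle on $X$, and $\hom$ stands for $\dim\Hom$. The class of a sheaf or complex $F$ is $(\rk F,\deg F)\in\Z^2$, and the Euler form is
\[
\chi\bigl((r,d),(r',d')\bigr)=rd'-dr'.
\]
For $\mu\in\Q$ we write $e_\mu=(r_\mu,d_\mu)$ for the primitive vector with $r_\mu>0$ and $d_\mu/r_\mu=\mu$. We use the following classical facts, see \cite{At} and \cite[Chapter 14]{Po}.

\begin{enumerate}
\item[(A1)] Every bundle $F$ is the direct sum of its Harder--Narasimhan factors $F_\mu$. We have $\Ext^1(F,F')=\Hom(F',F)^*$, and this vanishes if $F,F'$ are semistable and $\mu(F)<\mu(F')$.
\item[(A2)] A bundle $S$ is stable if and only if $\End S=k$. The stable bundles of slope $\mu$ have class $e_\mu$. They have a fine moduli space $Y_\mu$, and $\det:Y_\mu\to\Pic^{d_\mu}(X)$ is an isomorphism.
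\item[(A3)] Let $\mathcal S$ be a universal bundle on $X\times Y_\mu$ and let $q$ be the projection to $Y_\mu$. Then $\Phi_\mu=Rq_*\cHom(\mathcal S,-)[1]$ is an equivalence $D^b(X)\to D^b(Y_\mu)$. It sends each stable bundle of slope $\mu$ to the skyscraper sheaf at the corresponding point. It identifies semistable bundles of slope $\mu$ with torsion sheaves, also in flat families.
\end{enumerate}

Thus every indecomposable bundle is of the form $S^{(j)}$, where $S$ is stable and $S^{(j)}$ corresponds to the cyclic torsion sheaf of length $j$ at the point $S$. The summands $S^{(j)}$ of a bundle $F$ are its \emph{$S$-blocks}. We let $c_j(F,S)$ be the number of $S$-blocks of length at least $j$, and we put $[F:S]=\sum_jc_j(F,S)$. The \emph{stable factors} of $F$ are the bundles $S$, each counted $[F:S]$ times.

A \emph{type} is a finitely supported function $\tau:\Q\to\Z_{\ge0}$. Its class is $\sum\tau(\mu)e_\mu$. The type $\tau_F$ of $F$ counts the stable factors of each slope. The bundles of type $\tau$ form a Harder--Narasimhan stratum $\Bun_n^\tau$ of the stack $\Bun_n$.

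We write $M\dg N$, and say that $M$ \emph{degenerates} to $N$, if $N$ lies in the closure of the point $M$ of $\Bun_n$. Equivalently, there are a smooth connected pointed curve $(Z,0)$ and a bundle $\cF$ on $X\times Z$ with $\cF_0\simeq N$ which is the constant family $M$ over $Z-\{0\}$. The relation is transitive, is compatible with direct sums and preserves the determinant. An extension of $A$ by $B$ degenerates to $A\oplus B$. In any family of bundles, the degenerations of $M$ form a closed subset of the base.

By (A3), the theorem of Gerstenhaber and Hesselink \cite{He} gives:
\begin{enumerate}
\item[(A4)] If $F$ and $F'$ have the same stable factors and $\sum_{i\le j}c_i(F,S)\le\sum_{i\le j}c_i(F',S)$ for all $S$ and $j$, then $F\dg F'$.
\end{enumerate}

\subsection{The gap function}
For $C=(r,d)\in\Z^2$ let $\ell_C(x)=d-rx$. For a type $\tau$ put
\[
h_\tau(x)=\sum_\mu\tau(\mu)\max\bigl(0,\ell_{e_\mu}(x)\bigr),\qquad x\in\R,
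\]
and write $h_F=h_{\tau_F}$. This is the Legendre transform of the Harder--Narasimhan polygon. For two types of the same class, $h_\tau\le h_{\tau'}$ means that the polygon of $\tau'$ lies on or above that of $\tau$. If $S$ is stable of slope $\mu$, then (A1) and (A3) give
\begin{equation}\label{E:hom}
\hom(S^{(j)},F)=j\,r_\mu h_F(\mu)+\sum_{i\le j}c_i(F,S).
\end{equation}

\begin{defin}
A \emph{gap} is a continuous function $u:\R\to\R_{\ge0}$ with compact support which has finitely many linear pieces, each of the form $\ell_C$ with $C\in\Z^2$. For $\mu\in\Q$ we put
\[
\delta_u(\mu)=r_\mu u(\mu),\qquad \kappa_u(\mu)=\frac{u'(\mu+)-u'(\mu-)}{r_\mu}.
\]
\end{defin}

Both numbers are integers. Indeed, if $u=\ell_C$ just to the right of $\mu$ and $u=\ell_{C'}$ just to the left, then
\begin{equation}\label{E:bend}
\delta_u(\mu)=\chi(e_\mu,C),\qquad C'=C+\kappa_u(\mu)e_\mu .
\end{equation}
If $\tau$ has the class of $M$ and $h_\tau\ge h_M$, then $u=h_\tau-h_M$ is a gap and $\tau=\tau_M+\kappa_u$.

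\subsection{The canonical decomposition}\label{S:canon}
Fix a bundle $M$. The \emph{columns} of $M$ at $\mu$ are the nonzero numbers $c_j(M,S)$, where $j\ge1$ and $S$ is stable of slope $\mu$, listed with repetitions. Let $s_\mu$ be their number, and put
\[
f_\mu(y)=\sum_{\text{columns $c$ at $\mu$}}\min(c,y).
\]
For an integer $y\ge 0$ this is the total length of the $y$ longest $S$-blocks, summed over all $S$ of slope $\mu$. Note that $f_\mu(y)/y$ is nonincreasing for $y>0$.

\begin{defin}
A gap $u$ is \emph{admissible} for $M$ if
\begin{equation}\label{E:adm}
\kappa_u(\mu)+f_\mu\bigl(\delta_u(\mu)\bigr)\ge0\qquad\text{for all }\mu\in\Q .
\end{equation}
\end{defin}

Let $u$ be a gap. For each stable $S$ we take out of $M$ its $\delta_u(\mu(S))$ longest $S$-blocks, or all of them if there are fewer. The blocks taken out form the \emph{moving part} of $M$. The remaining ones form the \emph{fixed part} $M_0$. For $S$ of slope $\mu$ we have
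\[
c_j(M_0,S)=\max\bigl(0,c_j(M,S)-\delta_u(\mu)\bigr),\qquad
\tau_{M_0}(\mu)=\tau_M(\mu)-f_\mu\bigl(\delta_u(\mu)\bigr).
\]
So the left side of \eqref{E:adm} is $\tau(\mu)-\tau_{M_0}(\mu)$, where $\tau=\tau_M+\kappa_u$.

\begin{lemma}\label{L:hom}
Let $N$ have the class of $M$ and put $u=h_N-h_M$. Then $\hom(T,M)\le\hom(T,N)$ for all bundles $T$ if and only if $u\ge0$ and
\begin{equation}\label{E:dom}
\sum_{i\le j}c_i(M_0,S)\le\sum_{i\le j}c_i(N,S)\qquad\text{for all $S$ and $j$.}
\end{equation}
In this case the stable factors of $M_0$ are among those of $N$, and $u$ is admissible.
\end{lemma}
\begin{proof}
By \eqref{E:hom}, the inequality for $T=S^{(j)}$ reads
\[
\sum_{i\le j}\bigl(c_i(M,S)-\delta_u(\mu)\bigr)\le\sum_{i\le j}c_i(N,S).
\]
Taking an $S$ which occurs in neither bundle gives $u(\mu)\ge0$. Assume now that $u\ge0$. The terms on the left are nonincreasing in $i$, so the largest of the partial sums of length at most $j$, the empty one included, is $\sum_{i\le j}c_i(M_0,S)$. The right side is nonnegative and nondecreasing in $j$. This proves the equivalence. For large $j$ we get $[M_0:S]\le[N:S]$, hence $\tau_{M_0}\le\tau_N$.
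\end{proof}

Let $u$ be admissible and let $I=(\beta,\alpha)$ be a connected component of $\{u>0\}$. Let $u_I$ be the gap equal to $u$ on $I$ and to $0$ elsewhere. Let $M_I$ be the sum of the moving blocks with slope in $I$, and put $\tau_I=\tau_{M_I}+\kappa_{u_I}$. On $I$ the function $\tau_I$ is the left side of \eqref{E:adm}. It is positive at $\alpha$ and $\beta$ and zero outside $[\beta,\alpha]$. So $\tau_I$ is a type with the class of $M_I$, and
\[
M=M_0\oplus\bigoplus_IM_I,\qquad\tau=\tau_{M_0}+\sum_I\tau_I .
\]

\begin{defin}
The interval $I$ is \emph{resonant} if, for every $\mu\in I$, equality holds in \eqref{E:adm} and all columns of $M$ at $\mu$ are at least $\delta_u(\mu)$. An admissible gap $w$ is \emph{elementary} if $\{w>0\}$ is a single resonant interval $(\beta,\alpha)$ and $\kappa_w(\alpha)=1$. We then write $M_w$ for the moving part of $M$ with respect to $w$.
\end{defin}

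On a resonant interval $u$ solves the linear equation
\begin{equation}\label{E:linear}
\kappa_u(\mu)=-s_\mu\delta_u(\mu).
\end{equation}
By \eqref{E:bend}, crossing $\mu$ from right to left replaces $C$ by $C-s_\mu\chi(e_\mu,C)e_\mu$, and this map lies in $\SL_2(\Z)$. The first vector is $ae_\alpha$, where $a=\kappa_{u_I}(\alpha)$. So every vector is $a$ times a primitive one, and the last is $-ae_\beta$. It follows that $u_I=aw$ with $w$ elementary. Moreover
\begin{equation}\label{E:Mw}
M_I\simeq M_w^{\oplus a},\qquad M_w=\bigoplus_{\mu(S)\in I}\bigl(S^{(l(S))}\bigr)^{\oplus\delta_w(\mu(S))},
\end{equation}
where $l(S)$ is the length of the longest $S$-block of $M$, or $0$ if there is none.

\begin{defin}\label{D:pieces}
The \emph{pieces} of $(M,u)$ are the following pairs. A nonresonant interval $I$ gives one piece $(M_I,\tau_I)$. A resonant interval gives $a$ copies of the piece $(M_w,\tau_I/a)$. We list the pieces as $(M_1,\tau_1),\dots,(M_p,\tau_p)$.
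\end{defin}

The columns of $M_I$ are the numbers $\min(c,\delta_u(\mu))$, for $c$ a column of $M$ at $\mu\in I$. From this and \eqref{E:Mw} one sees that the construction does nothing when it is repeated: the gap $h_{\tau_i}-h_{M_i}$ is admissible for $M_i$, the fixed part is zero, and the only piece is $(M_i,\tau_i)$.

\medskip

\textbf{Examples.}
\begin{enumerate}
\item Let $M=\cO^2\oplus L^2$ as in the introduction and let $\tau$ have slopes $1,1,-1,-1$. Then $u(x)=2\max(0,1-|x|)$ and the columns at $0$ are $2,2$. The interval $(-1,1)$ is resonant with $a=2$. There are two pieces, both with bundle $\cO\oplus L$.
\item With the same $\tau$, let $M=\cO^2\oplus L\oplus L'$ where $\cO,L,L'$ are distinct of degree $0$. The columns are $2,1,1$, so the interval is not resonant and there is one piece.
\item Let $M=M_+\oplus M_-$ with $M_\pm$ stable of rank $m+1\ge2$ and degree $\pm1$. Let $\tau$ have slopes $1$, $-1$ and $2m$ times $0$. Then $\{u>0\}=(-1,0)\cup(0,1)$, and the bundles of the two pieces are $M_+$ and $M_-$. Each piece receives $m$ of the factors of slope $0$.
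\end{enumerate}

\subsection{A comparison lemma}
Let $u,v$ be continuous and piecewise of the form $\ell_C$. The Wronskian $W(u,v)=u'v-uv'$ is constant between break points, and
\begin{equation}\label{E:wronskian}
W(u,v)(\mu+)-W(u,v)(\mu-)=\delta_v(\mu)\kappa_u(\mu)-\delta_u(\mu)\kappa_v(\mu).
\end{equation}

Fix $x_0\in\Q$, a direction (left or right) and a vector $C\in\Z^2$ such that $\ell_C>0$ near $x_0$ in that direction. The \emph{trajectory} with these data is the following function $v$ on the corresponding half-line. It starts as $\ell_C$. As long as it is positive, it bends according to the rule $\kappa_v(\mu)=-f_\mu(\delta_v(\mu))$. If it reaches $0$ it stays there. By \eqref{E:bend} all its pieces are given by integral vectors.

\begin{lemma}\label{L:sturm}
Let $u$ be admissible and let $v$ be a trajectory starting at $x_0$. Suppose that near $x_0$ the ratio $u/v$ is at least $1$ and does not decrease as $x$ moves away from $x_0$. Then $v\le u$ on the whole half-line. In particular $v$ reaches $0$.
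\end{lemma}
\begin{proof}
We have $(u/v)'=W(u,v)/v^2$. Let $\mu\ne x_0$ be a point with $u(\mu)\ge v(\mu)>0$. By \eqref{E:adm} the jump \eqref{E:wronskian} at $\mu$ is at least
\[
\delta_u(\mu)f_\mu\bigl(\delta_v(\mu)\bigr)-\delta_v(\mu)f_\mu\bigl(\delta_u(\mu)\bigr),
\]
which is nonnegative because $f_\mu(y)/y$ is nonincreasing. Hence $W\ge0$ is preserved when we cross $\mu$ to the right, and $W\le0$ is preserved when we cross it to the left. By induction on the break points, $u/v$ keeps its monotonicity and stays at least $1$ as long as $v>0$.
\end{proof}

\begin{prop}\label{P:minimal}
For every nonzero admissible gap $u$ there is an elementary gap $w\le u$.
\end{prop}
\begin{proof}
There are finitely many admissible gaps $w\le u$, since the types $\tau_M+\kappa_w$ have fixed rank and bounded slopes. Choose a minimal nonzero one. We show that it is elementary.

Let $\alpha$ be the largest point of the support of $w$. Just to the left of $\alpha$ we have $w=\kappa_w(\alpha)\ell_{e_\alpha}$. Let $v$ be the trajectory going left from $\alpha$ with vector $e_\alpha$, extended by $0$ to the right. Lemma~\ref{L:sturm} gives $v\le w$. The gap $v$ is admissible, because $\kappa_v\ge0$ wherever $v$ vanishes. So $w=v$. Thus $\{w>0\}$ is an interval $(\beta,\alpha)$ on which equality holds in \eqref{E:adm}, and $\kappa_w(\alpha)=1$.

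Suppose that this interval is not resonant. Then at some $\mu\in(\beta,\alpha)$ there is a column $m$ smaller than $\delta:=\delta_w(\mu)$. Write $e=e_\mu$ and $f=f_\mu$, and choose $e'\in\Z^2$ with $\chi(e,e')=1$. For some $b\in\Z$, the vectors of $w$ to the right and to the left of $\mu$ are
\[
be+\delta e'\quad\text{and}\quad(b-f(\delta))e+\delta e'.
\]
Every column contributes a nonnegative amount to $\delta f(m)-mf(\delta)$, and the column $m$ contributes $m(\delta-m)\ge\delta-1$. So there is an integer $b'$ such that
\begin{equation}\label{E:lattice}
bm\le b'\delta\le bm+\delta f(m)-mf(\delta).
\end{equation}
Now let $v$ consist of the two trajectories going right and left from $\mu$ with vectors
\[
b'e+me'\quad\text{and}\quad(b'-f(m))e+me'.
\]
The function $t=\ell_e/\ell_{e'}$ vanishes at $\mu$ and is decreasing near $\mu$. Just to the right and just to the left of $\mu$ the ratio $w/v$ equals
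\[
\frac{bt+\delta}{b't+m}\quad\text{and}\quad\frac{(b-f(\delta))t+\delta}{(b'-f(m))t+m}.
\]
The two inequalities in \eqref{E:lattice} say that the first expression is nonincreasing in $t$ and the second is nondecreasing in $t$. Since $\delta/m>1$, Lemma~\ref{L:sturm} applies on both sides. So $v$ is a nonzero gap with $v\le w$. It is admissible, since $\delta_v(\mu)=m$ and $\kappa_v(\mu)=-f(m)$. But $v(\mu)<w(\mu)$, which contradicts minimality.
\end{proof}

\section{Main theorem and proofs}

\begin{thm}\label{T:main}
Let $M$ be a bundle of rank $n$, let $\tau$ be a type with the class of $M$, and put $u=h_\tau-h_M$. The closure of $M$ meets $\Bun_n^\tau$ if and only if $u\ge 0$ and $u$ is admissible for $M$. In this case the intersection is irreducible.

Suppose that $u$ is admissible, with fixed part $M_0$ and pieces $(M_i,\tau_i)$, $1\le i\le p$. A bundle $N$ of type $\tau$ satisfies $M\dg N$ if and only if
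\begin{enumerate}
\item[(a)] $\hom(T,M)\le\hom(T,N)$ for every bundle $T$, and
\item[(b)] the stable factors of $N$ can be divided into those of $M_0$ and $p$ further groups, so that the $i$-th group has type $\tau_i$ and the product of its determinants is $\det M_i$.
\end{enumerate}
\end{thm}

We first construct degenerations (Lemmas~\ref{L:elementary} and \ref{L:general}, Proposition~\ref{P:exist}) and then show that there are no others (Lemmas~\ref{L:split} and \ref{L:resonant}).

Let $w$ be an elementary gap with interval $(\beta,\alpha)$. For a stable bundle $A$ of slope $\alpha$, let $B(A)$ be the unique stable bundle of slope $\beta$ with $\det A\otimes\det B(A)\simeq\det M_w$.

\begin{lemma}\label{L:elementary}
For every stable $A$ of slope $\alpha$ there is an exact sequence
\[
0\to B(A)\to M_w\to A\to0 .
\]
\end{lemma}
\begin{proof}
Let $\mu_1>\dots>\mu_m$ be the slopes of $M_w$. By \eqref{E:linear} they are the break points of $w$ in $(\beta,\alpha)$. Let $C_0=e_\alpha,\dots,C_m=-e_\beta$ be the vectors of $w$ from right to left. Let $G_i$ be the summand of $M_w$ of slope $\mu_i$; its class is $C_{i-1}-C_i$. We construct exact triangles
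\[
G_1\oplus\dots\oplus G_i\to A\to K_i\xrightarrow{+1}
\]
with $\End K_i=k$, starting from $K_0=A$. The class of $K_i$ is then $C_i$.

Suppose that $K_{i-1}$ is constructed. It is indecomposable and it is the cone of a map of sheaves. So it is a stable bundle or a skyscraper sheaf, placed in degree $0$ or $-1$. For $S$ stable of slope $\mu_i$ we have $\chi(S,K_{i-1})=\delta$, where $\delta=\delta_w(\mu_i)>0$. The slopes therefore differ, and $R\Hom(S,K_{i-1})$ lives in a single degree. This degree is even and lies in $\{-1,0,1\}$, so it is $0$. By (A3) it follows that $\Phi_{\mu_i}(K_{i-1})=V[1]$ for a vector bundle $V$ of rank $\delta$ with $\End V=k$.

By \eqref{E:Mw} we have $\Phi_{\mu_i}(G_i)=\cO_D^{\oplus\delta}$ for an effective divisor $D$. This sheaf is isomorphic to $V(D)/V$. Applying $\Phi_{\mu_i}^{-1}$ to the triangle $V(D)/V\to V[1]\to V(D)[1]$ gives a triangle $G_i\to K_{i-1}\to K_i$ with $\End K_i=k$. By the octahedral axiom the fibre of $A\to K_i$ is an extension of $G_i$ by $G_1\oplus\dots\oplus G_{i-1}$, and it splits by (A1). This completes the induction.

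Finally $K_m$ has class $-e_\beta$, so $K_m=B[1]$ with $B$ stable of slope $\beta$. The last triangle is the required sequence, and taking determinants gives $B\simeq B(A)$.
\end{proof}

Let $u$ be admissible. For a piece $(M_i,\tau_i)$ let $\Pi_i\subset\prod_\mu Y_\mu^{\tau_i(\mu)}$ be the variety of tuples of stable bundles whose determinants have product $\det M_i$. By (A2) it is irreducible, and all members of the tuple but one can be chosen freely. Put $\Pi(M,u)=\prod_i\Pi_i$. For $\pi\in\Pi(M,u)$ let $N_\pi$ be the direct sum of $M_0$ and of all members of $\pi$. It has type $\tau_M+\kappa_u$ and satisfies (b). It also satisfies (a), by Lemma~\ref{L:hom}.

\begin{lemma}\label{L:general}
Let $U\subset\Pi(M,u)$ be a nonempty open subset. Every bundle $N$ of type $\tau_M+\kappa_u$ which satisfies \textup{(a)} and \textup{(b)} lies in the closure of $\{N_\pi:\pi\in U\}$.
\end{lemma}
\begin{proof}
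Each $\tau_i$ involves at least two slopes. Hence the members of a general $\pi$ are pairwise distinct, and none of them is a factor of $M_0$.

For each $\mu$ write $\Phi_\mu((M_0)_\mu)=\bigoplus_{m\ge1}\cO_{D_m}$ with divisors $D_1\ge D_2\ge\dots\ge0$. Let $D(\pi)$ be the divisor on $Y_\mu$ formed by the members of $\pi$ of slope $\mu$. The sheaves
\[
\cO_{D_1+D(\pi)}\oplus\bigoplus_{m\ge2}\cO_{D_m}
\]
form a flat family over $\Pi(M,u)$. Applying $\Phi_\mu^{-1}$ and summing over $\mu$ gives a family of bundles $N'_\pi$, with $N'_\pi\simeq N_\pi$ for general $\pi$.

By (b) some member $N'$ of this family has the same stable factors as $N$. It suffices to check the inequalities of (A4) for $N'$ and $N$. Fix $S$, and let $l\ge0$ be the length of the longest $S$-block of $M_0$. The $S$-blocks of $N'$ are those of $M_0$ with this one lengthened. For $j\le l$ the required inequality is \eqref{E:dom}. For $j>l$ the partial sums for $N'$ grow by exactly $1$ at each step until they reach $[N:S]$, while those for $N$ grow by at least $1$ until they reach the same value. So $N'\dg N$.
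\end{proof}

\begin{prop}\label{P:exist}
If $u$ is admissible for $M$, then $M\dg N_\pi$ for every $\pi\in\Pi(M,u)$.
\end{prop}
\begin{proof}
Put $\tau=\tau_M+\kappa_u$. We argue by induction on the rank and, for fixed rank, on the number of types $\sigma$ of the same class with $h_M\le h_\sigma\le h_\tau$. By Lemma~\ref{L:general} it is enough to treat general $\pi$.

There is nothing to prove if $u=0$. If $M_0\ne0$, or if there are several pieces, we apply the induction hypothesis to each piece and take the direct sum. If $M_0=0$ and $u$ is elementary, we use Lemma~\ref{L:elementary}. So we may assume that $M_0=0$ and that $I=\{u>0\}$ is a single nonresonant interval. In particular every column at $\mu$ is at most $\delta_u(\mu)$.

Choose an elementary gap $w\le u$ by Proposition~\ref{P:minimal}, with interval $(\beta,\alpha)\subset I$. Write $M=M_w\oplus R$. The columns of $R$ are obtained by subtracting $\delta_w$ from those of $M$. Let $A$ be a stable bundle of slope $\alpha$ such that neither $A$ nor $B=B(A)$ is a factor of $M$; this excludes finitely many $A$. By Lemma~\ref{L:elementary},
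\[
M\dg M':=R\oplus A\oplus B .
\]
Put $z=h_\tau-h_{M'}=u-w$. Every column of $R$ at $\mu$ is at most $\delta_z(\mu)$, so $R$ lies in the moving part of $M'$ for $z$. The bundle $A$ is fixed exactly when $z(\alpha)=0$. In that case $\kappa_z(\alpha)\ge0$, so $\tau(\alpha)\ge1$. The same holds for $B$ and $\beta$. Hence $z$ is admissible for $M'$, and the induction hypothesis applies to $(M',z)$.

\medskip

We claim that every component $J=(\beta',\alpha')$ of $\{z>0\}$ contains $\alpha$ or $\beta$. Suppose that $J$ contains neither. If $J$ were disjoint from $(\beta,\alpha)$, then $u$ would vanish at both ends of $J$. This would give $J=I$, which is absurd. So $J\subset(\beta,\alpha)$.

For $\mu\in J$ we have $\kappa_w(\mu)=-s_\mu\delta_w(\mu)$ and $\kappa_z(\mu)=\tau(\mu)-\tau_R(\mu)$. By \eqref{E:wronskian} the jump of $W(z,w)$ at $\mu$ is therefore
\begin{equation}\label{E:jump}
\delta_w(\mu)\Bigl(\tau(\mu)+\sum_{c}\bigl(\delta_u(\mu)-c\bigr)\Bigr),
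\end{equation}
where $c$ runs over the columns of $M$ at $\mu$. All terms here are nonnegative, so $W(z,w)$ is nondecreasing on $J$. On the other hand
\[
W(z,w)(\beta'+)=z'(\beta'+)\,w(\beta')\ge0,\qquad W(z,w)(\alpha'-)=z'(\alpha'-)\,w(\alpha')\le0 .
\]
So both values and all the jumps are zero. The vanishing of the two values gives $J=(\beta,\alpha)$. Then $u$ vanishes at $\alpha$ and $\beta$, so $J=I$. The vanishing of \eqref{E:jump} says that $I$ is resonant for $u$. This contradiction proves the claim.

\medskip

A component which contains $\alpha$ or $\beta$ gives only one piece, by \eqref{E:Mw}, because $A$ and $B$ each occur only once in $M'$. If one component contains both $\alpha$ and $\beta$, then $(M',\tau)$ is the only piece. So $\Pi(M',z)=\Pi(M,u)$ and we are done.

Otherwise $M'=(R_1\oplus A)\oplus(R_2\oplus B)$ and $\tau=\sigma_1+\sigma_2$, where $R_i$ and $\sigma_i$ do not depend on $A$. Here either $(R_1\oplus A,\sigma_1)$ is a piece, or $A$ is fixed, $R_1=0$ and $\sigma_1=\tau_A$. The same holds for the second summand. By induction, or by (A2) in the fixed case, the $i$-th summand degenerates to every sum of stable bundles which has type $\sigma_i$ and the same determinant.

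Split the coordinates of $\pi\in\Pi(M,u)$ into two tuples, of types $\sigma_1$ and $\sigma_2$. Both are nonempty, so the total determinant of the first is a nonconstant function of $\pi$. There is a unique $A$ for which it equals $\det(R_1\oplus A)$, and for general $\pi$ this $A$ is not excluded. The second tuple then has determinant $\det(R_2\oplus B)$. For this choice we get $M\dg M'\dg N_\pi$.
\end{proof}

We turn to the necessity of (b). If $M\dg N$, then (a) holds by semicontinuity, so $u=h_N-h_M$ is an admissible gap by Lemma~\ref{L:hom}.

\begin{lemma}\label{L:split}
Suppose that $M\dg N$. For each component $I$ of $\{u>0\}$ there is a degeneration
\[
\bigoplus_{\mu\in I}M_\mu\dg N^I
\]
with gap $u_I$, such that the stable factors of $N$ are those of the bundles $N^I$ together with those of the bundles $M_\mu$ with $u(\mu)=0$.
\end{lemma}
\begin{proof}
Let $N'\subset N$ be a subsheaf. Intersecting it with the Harder--Narasimhan filtration shows that $\deg N'-x\rk N'\le h_N(x)$. Equality holds only if
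\begin{equation}\label{E:between}
N_{>x}\subset N'\subset N_{\ge x}\quad\text{and}\quad N'/N_{>x}\text{ is zero or semistable of slope }x,
\end{equation}
and then $N'$ is a subbundle.

Let $\cF$ be a family over $(Z,0)$ which realizes the degeneration. The constant subbundles $M_{>x}\subset M_{\ge x}$ over $Z-\{0\}$ extend uniquely to subsheaves $\cF_{>x}\subset\cF_{\ge x}$ of $\cF$ with $Z$-flat quotients. Their fibres at $0$ are subsheaves $N'\subset N$ with $\deg N'-x\rk N'=h_M(x)$. If $u(x)=0$ they satisfy \eqref{E:between}. Letting $x$ run over the zeros of $u$, we obtain a finite filtration of $\cF$ by subbundles.

Its graded pieces are of two kinds. If $u(\mu)=0$, then $\cF_{\ge\mu}/\cF_{>\mu}$ degenerates $M_\mu$ to a semistable bundle. This bundle has the same stable factors as $M_\mu$, by Lemma~\ref{L:hom} with gap $0$. If $I=(\beta,\alpha)$ is a component, then $\cF_{>\beta}/\cF_{\ge\alpha}$ degenerates $\bigoplus_{\mu\in I}M_\mu$ to a bundle $N^I$. By \eqref{E:between}, the Harder--Narasimhan factors of $N^I$ are a quotient of $N_\alpha$ of slope $\alpha$, the $N_\mu$ with $\mu\in I$, and a subbundle of $N_\beta$ of slope $\beta$. This gives the statement about stable factors.

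The gap of the last degeneration vanishes outside $I$, and on $I$ its derivative has the same jumps as that of $u$. Hence it equals $u_I$.
\end{proof}

\begin{lemma}\label{L:resonant}
Suppose that $M\dg N$ and that $\{u>0\}$ is a single resonant interval $(\beta,\alpha)$ containing all slopes of $M$. Write $u=aw$ with $w$ elementary. Then $[N:A]=[N:B(A)]$ for every stable bundle $A$ of slope $\alpha$.
\end{lemma}
\begin{proof}
The slopes of $N$ lie in $[\beta,\alpha]$. We first show that
\begin{equation}\label{E:ext}
\dim\Ext^1(M_w,N)=\dim\Ext^1(M_w,M)=-\chi(A,M).
\end{equation}
Let $S$ be a factor of $M$, of slope $\mu$, and put $l=l(S)$. Since equality holds in \eqref{E:adm}, Lemma~\ref{L:hom} gives $[N:S]=[M_0:S]=[M:S]-l\delta_u(\mu)$. So \eqref{E:hom} yields $\hom(S^{(l)},N)\le\hom(S^{(l)},M)$, and equality holds by (a). With \eqref{E:Mw} this proves the first equality in \eqref{E:ext}. Next, for $j\le l$, formulas \eqref{E:hom} and \eqref{E:Mw} give
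\[
\hom(S^{(j)},M_w)=j\,r_\mu(h_{M_w}+w)(\mu)=j\,r_\mu\ell_{e_\alpha}(\mu)=\chi(S^{(j)},A).
\]
Summing over the blocks of $M$ we get $\hom(M,M_w)=\chi(M,A)$. By (A1) this is the second equality.

Let $\cA$ be a universal bundle on $X\times Y_\alpha$. Since $\Ext^1(M_w,\cA_y)=0$ for all $y$, the sequence of Lemma~\ref{L:elementary} extends to an exact sequence of bundles
\[
0\to\cB\to M_w\boxtimes\cO_U\to\cA\to0
\]
over a neighbourhood $U$ of the point $A$. After shrinking $U$, all $\cB_y$ are stable, so $\cB_y\simeq B(\cA_y)$. By (A2) the map $U\to Y_\beta$ which classifies $\cB$ is an open immersion.

Let $\cF$ be a family over $(Z,0)$ which realizes $M\dg N$, and let $q$ denote projection along $X$. On the surface $U\times Z$ the sheaf $\cV=R^1q_*\cHom(M_w,\cF)$ is locally free by \eqref{E:ext}. The map $M_w\to\cA$ defines a perfect complex
\[
\cK=\operatorname{cone}\bigl(Rq_*\cHom(\cA,\cF)\to\cV[-1]\bigr).
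\]
Its derived fibre at $(y,t)$ has cohomology in degrees $-1,0,1$. The two outer groups are $\Hom(\cA_y,\cF_t)$ and $\Ext^1(\cB_y,\cF_t)$. The Euler characteristic is $0$ by \eqref{E:ext}, so the fibre is acyclic whenever these two groups vanish. They do vanish unless $t=0$ and one of $\cA_y,\cB_y$ is a factor of $N$. Hence the cohomology sheaves of $\cK$ have finite length.

The derived restriction $\cK_0$ of $\cK$ to $U\times\{0\}$ is locally the cone of multiplication on $\cK$ by a parameter of $Z$. So at each point the alternating sum of the lengths of its cohomology sheaves is $0$. We now compute these sheaves. The sheaf $q_*\cHom(\cA,N)$ is torsion free and generically zero, hence zero. So $H^0(\cK_0)$ and $H^1(\cK_0)$ are the only ones, and they are the kernel and cokernel of
\[
R^1q_*\cHom(\cA,N_\alpha)\oplus R^1q_*\cHom(\cA,N_{<\alpha})\longrightarrow\cV|_{U\times\{0\}} .
\]
This map is generically an isomorphism. The first summand is torsion, while the second summand and the target are locally free. So the kernel is the first summand, whose length at the point $A$ is $[N:A]$ by (A3). The cokernel is $R^1q_*\cHom(\cB,N)=R^1q_*\cHom(\cB,N_\beta)$, whose length at that point is $[N:B(A)]$. The two numbers are therefore equal.
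\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $M\dg N$ with $N$ of type $\tau$. We have seen that (a) holds and that $u$ is an admissible gap. To prove (b) we apply Lemma~\ref{L:split}. The bundles $M_\mu$ with $u(\mu)=0$ belong to the fixed part. So we may assume that $\{u>0\}$ is a single interval containing all slopes of $M$.

By Lemma~\ref{L:hom} the factors of $M_0$ occur in $N$. The remaining factors have type $\tau-\tau_{M_0}$ and total determinant $\det M\otimes(\det M_0)^{-1}$. This is (b) if the interval is not resonant. If it is resonant, the remaining factors are those of slopes $\alpha$ and $\beta$. Lemma~\ref{L:resonant} groups them into $a$ pairs $(A,B(A))$, and this is (b).

Conversely, let $u$ be an admissible gap. By Proposition~\ref{P:exist} every $N_\pi$ lies in the closure of $M$, so this closure meets $\Bun_n^\tau$. By Lemma~\ref{L:general} it contains every $N$ of type $\tau$ which satisfies (a) and (b). Together with the first part, this shows that the intersection is the closure in $\Bun_n^\tau$ of the image of the irreducible variety $\Pi(M,u)$. So it is irreducible.
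\end{proof}

\section{Complements}

\subsection{Parabolic reductions}
The theorem of \cite{Fr} concerns reductions in which all factors of the Levi bundle have the same slope. For semistable factors of decreasing slopes one gets the Harder--Narasimhan filtration. We can now describe the opposite case.

\begin{cor}
Let $\tau$ be a type with the class of $M$ and with slopes $\mu_1<\dots<\mu_m$. The following are equivalent:
\begin{enumerate}
\item there is a filtration $0=F_0\subset F_1\subset\dots\subset F_m=M$ in which $F_i/F_{i-1}$ is a semistable bundle of class $\tau(\mu_i)e_{\mu_i}$;
\item the function $h_\tau-h_M$ is nonnegative and admissible for $M$.
\end{enumerate}
\end{cor}
\begin{proof}
A filtered bundle degenerates to its associated graded, so (1) implies (2) by Theorem~\ref{T:main}. The induction map from the stack of such filtered bundles to $\Bun_n$ is smooth, because $\Ext^1(F_i/F_{i-1},F_j/F_{j-1})=0$ for $i<j$. Its image is therefore open, and it contains $\Bun_n^\tau$ by (A1). So it contains every $M$ whose closure meets $\Bun_n^\tau$.
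\end{proof}

\subsection{Limits of the trivial bundle}
Resonance is already visible in the simplest case.

\begin{cor}
A bundle $N$ of rank $n$ is a degeneration of $\cO^n$ if and only if $\det N\simeq\cO$, $h^0(N)\ge n$, and the following holds. If $h^0(N)=n$ and $N\simeq N_+\oplus\cO^m\oplus N_-$, with $N_+$ and $N_-$ semistable of positive and negative slope, then the stable factors of $N_-$ are the kernels of the maps $H^0(A)\otimes\cO\to A$, for $A$ running over the stable factors of $N_+$.
\end{cor}
\begin{proof}
Assume that $\det N\simeq\cO$. Since $\cO^n$ is semistable, $u\ge0$ and $\{u>0\}$ is empty or an interval containing $0$. There is a single column, equal to $n$. So \eqref{E:dom} reduces to $u(0)+c_1(N,\cO)\ge n$, that is, to $h^0(N)\ge n$. Given this, the interval is resonant exactly in the case singled out in the statement. In that case $M_w$ is trivial of rank $\deg A=h^0(A)$. The map $M_w\to A$ of Lemma~\ref{L:elementary} is injective on sections, so it is the evaluation map, and (b) is the stated condition. In all other cases (b) follows from (a) and $\det N\simeq\cO$.
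\end{proof}

\subsection{A table in rank 4}
In the table $L_1,\dots,L_4$ are distinct line bundles of degree $0$, and $N$ is a direct sum of line bundles of the indicated degrees with $\det N\simeq\det M$. Each entry is the condition for $M\dg N$ given by Theorem~\ref{T:main}. We write $F\mid N$ if $F$ is a direct summand of $N$. The entry $P(L)$ means that the summands of $N$ can be arranged in two pairs, each with tensor product $L$.

\bigskip

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M$ & $(1,0,0,-1)$ & $(1,1,-1,-1)$ & $(2,0,0,-2)$ & $(2,2,-2,-2)$\\
\hline\hline
$L_1\oplus L_2\oplus L_3\oplus L_4$ & always & always & always & always\\
\hline
$L_1^{\oplus2}\oplus L_2\oplus L_3$ & $L_1\mid N$ & always & always & always\\
\hline
$L_1^{\oplus2}\oplus L_2^{\oplus2}$ & $L_1\oplus L_2\mid N$ & $P(L_1\otimes L_2)$ & always & always\\
\hline
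$L_1^{\oplus3}\oplus L_2$ & $L_1^{\oplus2}\mid N$ & never & $L_1\mid N$ & always\\
\hline
$L_1^{\oplus4}$ & never & never & $L_1^{\oplus2}\mid N$ & $P(L_1^{\otimes2})$\\
\hline
\end{tabular}
\end{center}

\bigskip

\begin{thebibliography}{FGL}

\bibitem[At]{At} M. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[BG]{BG} V. Baranovsky and V. Ginzburg, \emph{Conjugacy classes in loop groups and $G$-bundles on elliptic curves}, Internat. Math. Res. Notices (1996), no. 15, 733--751.

\bibitem[BZN]{BZN} D. Ben-Zvi and D. Nadler, \emph{Elliptic Springer theory}, Compos. Math. 151 (2015), 1568--1584.

\bibitem[Bo]{Bo} K. Bongartz, \emph{Degenerations for representations of tame quivers}, Ann. Sci. \'Ecole Norm. Sup. (4) 28 (1995), 647--668.

\bibitem[Ch]{Ch} A. Chirvasitu, \emph{Symplectic leaves in projective spaces of bundle extensions}, preprint.

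\bibitem[CKS]{CKS} A. Chirvasitu, R. Kanda and S. P. Smith, \emph{The symplectic leaves for the elliptic Poisson bracket on projective space defined by Feigin--Odesskii and Polishchuk}, preprint, 2022.

\bibitem[FO]{FO} B. Feigin and A. Odesskii, \emph{Vector bundles on an elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser. 2, 185 (1998), 65--84.

\bibitem[Fr]{Fr} D. Fratila, \emph{On the stack of semistable $G$-bundles over an elliptic curve}, Math. Ann. 365 (2016), 401--421.

\bibitem[FGL]{FGL} D. Fratila, S. Gunningham and P. Li, \emph{The Jordan--Chevalley decomposition for $G$-bundles on elliptic curves}, arXiv:2007.03229.

\bibitem[FM1]{FM1} R. Friedman and J. Morgan, \emph{On the converse to a theorem of Atiyah and Bott}, J. Algebraic Geom. 11 (2002), 257--292.

\bibitem[FM2]{FM2} R. Friedman and J. Morgan, \emph{Holomorphic principal bundles over elliptic curves II: the parabolic construction}, J. Differential Geom. 56 (2000), 301--379.

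\bibitem[HHZ]{HHZ} X. He, A. Heleodoro and X. Zhu, \emph{Tame character sheaves and Newton stratification on loop groups}, arXiv:2612.31927.

\bibitem[HS]{HS} S. Helmke and P. Slodowy, \emph{On unstable principal bundles over elliptic curves}, Publ. Res. Inst. Math. Sci. 37 (2001), 349--395.

\bibitem[He]{He} W. Hesselink, \emph{Singularities in the nilpotent scheme of a classical group}, Trans. Amer. Math. Soc. 222 (1976), 1--32.

\bibitem[LM]{LM} H. Lenzing and H. Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. 14 (1993), 313--337.

\bibitem[LN]{LN} P. Li and D. Nadler, \emph{Uniformization of semistable bundles on elliptic curves}, arXiv:1510.08762.

\bibitem[Po]{Po} A. Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge University Press, 2003.

\bibitem[Ri]{Ri} C. Riedtmann, \emph{Degenerations for representations of quivers with relations}, Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 275--301.

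\bibitem[ST]{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.

\bibitem[Sh]{Sh} S. Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. 35 (1977), 163--187.

\bibitem[Si]{Si} C. Simpson, \emph{Products of matrices}, CMS Conf. Proc. 12 (1991), 157--185.

\end{thebibliography}

\end{document}
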